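\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bI}{\mathbf I}
\newcommand{\bW}{\mathbf W}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Gradient absorption beyond natural growth]{Elliptic equations with measure data and gradient absorption beyond natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded open set, $1<p\le N$ and $q>p$. We prove that the Dirichlet problem for
$$-\Delta_p u+|\nabla u|^q=\mu,$$
where $\mu$ is a finite non-negative measure, has a weak solution if and only if $\mu$ vanishes on the sets of zero $W^{1,q/(q-p+1)}$-capacity. In particular, it is solvable for every non-negative datum in $L^1(\Omega)$. This extends to all $q>p$ the theorem of Boccardo, Gallou\"et and Orsina for $q=p$. The solution can be chosen continuous, non-negative and uniformly as small as we wish, so there are infinitely many solutions when $\mu\ne0$. More generally, Lipschitz subsolutions with bounded data and finite defect are uniform limits of weak solutions.
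\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we settle the existence problem for the $p$-Laplace equation with a non-negative measure as datum and a gradient absorption term that grows faster than the natural power $p$. The equation is posed in an arbitrary bounded open set $\Omega\subset\R^N$, $N\ge2$. Brandolini and C\^irstea \cite{BC} used an absorption term with natural growth to obtain finite energy solutions of singular anisotropic problems with $L^1$ data. In reviewing the isotropic theory, they describe the range above natural growth as largely open. We treat this whole range, with no smallness or extra summability assumption on the datum.

We assume throughout that $1<p\le N$ and $q>p$, and we set
$$s:=\frac{q}{p-1},\qquad r:=\frac{s}{s-1}=\frac{q}{q-p+1},\qquad \alpha:=1-\frac rq=\frac{q-p}{q-p+1}.$$
Then $1<r<p\le N$, $s>p'$ and $0<\alpha<1$. We shall often use that $(r-1)(s-1)=1$ and $(r-1)s=r$. A finite measure is called \emph{diffuse} if it vanishes on every Borel set of zero $W^{1,r}$-capacity.

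Let $\cL u:=-\Delta_pu+|\nabla u|^q$, where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Our model problem is
\begin{equation}\label{model}
\cL u=\mu\quad\text{in }\Omega,\qquad u\in W_0^{1,q}(\Omega).
\end{equation}
A solution of \eqref{model} is a function $u\in W_0^{1,q}(\Omega)$ such that
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx+\int_\Omega|\nabla u|^q\phi\,dx=\int_\Omega\phi\,d\mu\quad\text{for all }\phi\in C_c^\infty(\Omega).$$

\begin{theorem}\label{th1}
Let $\mu$ be a finite non-negative Borel measure on $\Omega$. Problem \eqref{model} has a solution if and only if $\mu$ is diffuse. In this case, for every $\varepsilon>0$ there is a solution $u\in C(\overline\Omega)$ such that
$$0\le u\le\varepsilon\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\int_\Omega|\nabla u|^q\,dx=\mu(\Omega).$$
\end{theorem}

In particular, \eqref{model} is solvable for every non-negative $\mu\in L^1(\Omega)$.

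\subsection{A brief history of the problem}

For $q\le p$, the theory rests on approximation and on the compactness of the absorption term. Bensoussan, Boccardo and Murat \cite{BBM} treated data in $W^{-1,p'}(\Omega)$ under a sign condition. Boccardo and Gallou\"et \cite{BG} found that absorption with natural growth gives finite energy solutions for $L^1$ data. For $q=p$, Boccardo, Gallou\"et and Orsina \cite{BGO2} proved that a solution exists if and only if $\mu$ vanishes on the sets of zero $W^{1,p}$-capacity. This is the condition in Theorem~\ref{th1} at the endpoint $q=p$, where $r=p$.

The closest earlier work is that of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV}. They solved the problem for every finite non-negative measure when $q<N(p-1)/(N-1)$. They also showed that $\mu$ must be diffuse for every $q>p-1$, so the necessity part of Theorem~\ref{th1} is not new. In the supercritical range they obtained partial existence results and noted that many questions remain open.

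For $q>p$ and $N\ge 2$, the existence results known to us are of two kinds. The first kind requires regular data. Lions \cite{L1,L2} used the Bernstein method for $p=2$ and showed that a solution exists as soon as a Lipschitz subsolution does. Cirant and Goffi \cite{CG} proved maximal regularity for data in $L^m$ above the scaling exponent $m=N/r$, again for $p=2$, and showed that it fails below this exponent. See \cite{CGL} for the $p$-Laplacian and \cite{CLP} for viscosity solutions. The second kind makes no use of the sign of the gradient term and requires the datum to be small in a capacitary sense; see \cite{HMV,NP1}. Neither kind covers all non-negative $L^1$ data.

Weak subsolutions for $q>p$ were studied by Dall'Aglio and Porretta \cite{DP}, who proved that they are H\"older continuous when the datum is summable enough. It is well known that weak solutions need not be unique: for a suitable $c>0$, the negative function $c(|x|^\alpha-1)$ solves \eqref{model} in the unit ball with $\mu=0$.

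\subsection{Our general problem}

Theorem~\ref{th1} will follow from a result that also allows non-zero boundary values and data of variable sign.

\begin{theorem}\label{th2}
Let $v_0$ be Lipschitz on $\overline\Omega$ and $g\in L^\infty(\Omega)$. Assume that $g-\cL v_0$ is a finite non-negative measure on $\Omega$. Let $\mu$ be a finite, non-negative, diffuse measure on $\Omega$. Then, for every $\varepsilon>0$, there exists $u\in C(\overline\Omega)$ with $u-v_0\in W_0^{1,q}(\Omega)$ and $u=v_0$ on $\partial\Omega$ such that
$$\cL u=g+\mu\quad\text{in }\mathcal D'(\Omega),\qquad v_0\le u\le v_0+\varepsilon\quad\text{in }\Omega.$$
Moreover, $\int_\Omega|\nabla u|^q\,dx$ equals
\begin{equation}\label{Estar}
E_*:=\mu(\Omega)+(g-\cL v_0)(\Omega)+\int_\Omega|\nabla v_0|^q\,dx.
\end{equation}
\end{theorem}

\begin{rem}\label{nocomp}
Let $\mu\ne0$ be as in Theorem~\ref{th2}. Theorem~\ref{th1} gives non-negative solutions $u_k$ of \eqref{model} that converge uniformly to $0$. Testing with $u_k$ shows that $\nabla u_k\to0$ in $L^p(\Omega)$, while $\int_\Omega|\nabla u_k|^q\,dx=\mu(\Omega)$. Hence there are infinitely many non-negative solutions, the set of solutions is not weakly closed, and $\{|\nabla u_k|^q\}$ is not equi-integrable although the datum is fixed.

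Our solutions are weak solutions. For smooth data they differ in general from the classical one. We make no claim on whether the classical solutions with truncated data $\min\{f,n\}$ converge to a solution when $f$ is only in $L^1(\Omega)$.
\end{rem}

\subsection{Notation}

Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $N,p,q$. Integrable functions are identified with measures, and measures on $\Omega$ are extended by zero. We put
$$A(\xi):=|\xi|^{p-2}\xi,\qquad D(\xi,\xi'):=(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge0,\qquad J(t):=|t|^{p-2}t.$$
For $\delta>0$, let $Z_\delta$ be the continuous function equal to $1$ on $(-\infty,\delta]$, equal to $0$ on $[2\delta,\infty)$ and affine in between. We write $c^\alpha$ for the space of bounded functions $v$ on $\R^N$ such that $\sup_{|x-y|\le t}|v(x)-v(y)|=o(t^\alpha)$ as $t\to0$.

For a measure $\sigma\ge0$, let $m_\sigma(x,t):=t^{1-N}\sigma(B_t(x))$. The truncated Riesz and Wolff potentials of $\sigma$ are
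$$\bI^\rho\sigma(x):=\int_0^\rho m_\sigma(x,t)\,\frac{dt}t,\qquad\bW^\rho\sigma(x):=\int_0^\rho m_\sigma(x,t)^{s-1}\,dt,$$
and we set $[\sigma]_\rho:=\sup_{\R^N}\bW^\rho\sigma$. Clearly $[\sigma_1+\sigma_2]_\rho\le C([\sigma_1]_\rho+[\sigma_2]_\rho)$. Integrating over $(t,2t)$ gives
\begin{equation}\label{growth}
\sigma(B_t(x))\le C\,[\sigma]_{2t}^{r-1}\,t^{N-r}.
\end{equation}
We call $\sigma$ \emph{tame} if it is finite, has compact support, and $[\sigma]_\rho\to0$ as $\rho\to0$. Bounded non-negative functions with compact support are tame, and so are finite sums of tame measures.

\subsection{Strategy for the proof of Theorems \ref{th1} and \ref{th2}}

Take $v_0=g=0$ for simplicity. We use the fact, central to \cite{BC} and going back to \cite{BG}, that the absorption term supplies the Sobolev estimate which the datum is too rough to give. If $v$ has compact support in $\Omega$ and $\cL v\le\mu$, then
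$$\int_\Omega|\nabla v|^q\,dx=\mu(\Omega)-(\mu-\cL v)(\Omega).$$
So these subsolutions are bounded in $W_0^{1,q}(\Omega)$, and the \emph{defect} $\mu-\cL v$ vanishes exactly when the energy reaches $\mu(\Omega)$. The next step in \cite{BC} is to rule out concentration of the absorption term. Remark~\ref{nocomp} shows that there is no such general principle here. We create concentration on purpose instead.

Given a subsolution $v$, we move part of its defect onto many tiny balls, which we call sinks. We then solve an equation with these sinks on the right-hand side and with a penalization that keeps its solution $w$ uniformly close to $v$. A sink of radius $t$ is given mass $\kappa t^{N-r}$. If $\kappa$ is small, the equation can be solved by truncating the gradient term. At the same time, the flux into each sink produces energy comparable to its mass. The depth of a sink is of order $t^\alpha$, which is small because $q>p$.

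The function $\max\{w,v\}$ is a new subsolution, but it retains only the sinks lying in $\{w>v\}$. We have no strong comparison principle to guarantee that this set is large. A similar obstacle arises in \cite{BC}, where there is no strong maximum principle, and it is overcome by composing the cut-off $Z_\delta$ with the solution. Here, testing with $Z_\delta(w-v)$, we find that the defect carried by $\{w\le v\}$ is also converted into energy. Thus a fixed fraction of the defect is removed at each step, and Baire's theorem concludes the proof.

The passage from subsolutions to solutions by category follows the pattern of \cite{DaM,DS}. The sinks are suggested by the critical perforations of Cioranescu and Murat \cite{CM}; concentration is used for convex integration in \cite{MS}. The potential estimate behind the truncation argument is in the spirit of \cite{MV,HMV}.

\subsection{Structure of the paper}

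In Section~\ref{s2} we introduce the subsolutions and the approximate problems, and we state two propositions. We deduce the theorems from them in Section~\ref{s3}. The propositions are proved in Sections~\ref{s4} and~\ref{s5}. The Appendix collects the known results that we use.

\section{Approximate problems}\label{s2}

We work under the assumptions of Theorem~\ref{th2}. We extend $v_0$ to a Lipschitz function with compact support in $\R^N$, and we write $E(v):=\int_\Omega|\nabla v|^q\,dx$.

\subsection{Setting up the approximation}

\begin{defi}
Let $\cT$ be the set of $v\in W^{1,q}(\R^N)\cap c^\alpha$ such that $v-v_0$ is non-negative with compact support in $\Omega$, and
\begin{equation}\label{sub}
\cL v\le g+\mu|_K\quad\text{in }\mathcal D'(\Omega)
\end{equation}
for some compact set $K\subset\Omega$ for which $\mu|_K$ is tame.
\end{defi}

Taking $K=\emptyset$, we see that $v_0\in\cT$.

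\begin{lemma}\label{mass}
If $v\in\cT$, then $g+\mu-\cL v$ is a non-negative measure on $\Omega$ of total mass $E_*-E(v)$. In particular, $E(v)\le E_*$.
\end{lemma}

\begin{proof}
The distribution $g+\mu-\cL v$ is non-negative, hence a measure. Let $\phi_k\in C_c^\infty(\Omega)$ be non-negative, equal to $1$ near $\supp(v-v_0)$, and increasing to $1$. Then $\langle\Delta_pv-\Delta_pv_0,\phi_k\rangle=0$. It follows that
$$\int\phi_k\,d(g+\mu-\cL v)=\int\phi_k\,d(g+\mu-\cL v_0)+\int\phi_k\,(|\nabla v_0|^q-|\nabla v|^q)\,dx.$$
We let $k\to\infty$ and use \eqref{Estar}.
\end{proof}

\subsection{Existence of solutions for the penalized equation}

For $v,w\in W^{1,p}(\R^N)$, we define
$$H_v(w):=\chi_\Omega\,\min\big\{|\nabla w|^q,\ |\nabla\max\{w,v\}|^q\big\}.$$
Thus $H_v(w)=|\nabla w|^q$ a.e.\ in $\Omega\cap\{w>v\}$.

\begin{prop}\label{solver}
There exist $\theta,b_0,C>0$, depending only on $N,p,q$, with the following property. Let $\rho>0$, $v\in W^{1,p}(\R^N)$ and $\psi\in C_c(\R^N)$. Let $F$ be a signed measure with $|F|\le\sigma$, where $\sigma$ is tame. Assume that
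$$[\sigma]_{4\rho}\le\theta\qquad\text{and}\qquad|\psi(x)-\psi(y)|\le b_0\,\rho^\alpha\quad\text{whenever }|x-y|\le\rho.$$
Then there exists $w\in W^{1,p}(\R^N)\cap W^{1,q}_{\rm loc}(\R^N)\cap c^\alpha$ such that
\begin{equation}\label{pen}
-\Delta_pw+\rho^{-p}J(w-\psi)+H_v(w)=F\quad\text{in }\mathcal D'(\R^N)
\end{equation}
and
\begin{equation}\label{west}
\|w-\psi\|_{L^\infty(\R^N)}\le C\rho^\alpha,\qquad|w(x)-w(y)|\le C|x-y|^\alpha\quad\text{for }|x-y|\le\rho.
\end{equation}
\end{prop}

\subsection{Gain of energy}

With a suitable choice of $F$ and $\psi$ in \eqref{pen}, we shall obtain the following result.

\begin{prop}\label{gain}
There exists $c_0\in(0,1)$, depending only on $N,p,q$, such that for every $v\in\cT$ and $\varepsilon>0$ there is $\tilde v\in\cT$ with
$$v\le\tilde v\le v+\varepsilon\qquad\text{and}\qquad E_*-E(\tilde v)\le(1-c_0)\,(E_*-E(v)).$$
\end{prop}

\section{Proof of Theorems \ref{th1} and \ref{th2} completed}\label{s3}

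\begin{proof}[Proof of Theorem~\ref{th2}]
Let $X$ be the closure of $\cT$ in $C(\overline\Omega)$. It is a complete metric space containing $v_0$. By Lemma~\ref{mass}, the set $\cT-v_0$ is bounded in $W_0^{1,q}(\Omega)$. Hence every $u\in X$ satisfies
$$u-v_0\in W_0^{1,q}(\Omega),\qquad u\ge v_0,\qquad u=v_0\ \text{on }\partial\Omega,\qquad E(u)\le E_*.$$
Uniform convergence in $X$ implies weak convergence of the gradients in $L^q(\Omega)$. So $E$ is lower semicontinuous on $X$, and the sets
$$X_j:=\{u\in X:\ E(u)>E_*-1/j\},\qquad j\ge1,$$
are open.

They are also dense. Indeed, let $v\in\cT$ and $\varepsilon>0$. Applying Proposition~\ref{gain} $k$ times with $\varepsilon/k$, we find $\tilde v\in\cT$ with $|\tilde v-v|\le\varepsilon$ and $E_*-E(\tilde v)\le(1-c_0)^kE_*$. For large $k$ we have $\tilde v\in X_j$.

By Baire's theorem, $\bigcap_jX_j=\{u\in X: E(u)=E_*\}$ is dense in $X$. Take $u$ in this set with $|u-v_0|\le\varepsilon$, and let $v_k\in\cT$ converge uniformly to $u$. Then $\nabla v_k\rightharpoonup\nabla u$ in $L^q(\Omega)$ and $E(v_k)\le E_*=E(u)$. By uniform convexity, $\nabla v_k\to\nabla u$ strongly in $L^q(\Omega)$. Therefore $\cL v_k\to\cL u$ in $\mathcal D'(\Omega)$. By Lemma~\ref{mass}, the measure $g+\mu-\cL v_k$ has total mass $E_*-E(v_k)\to0$. We conclude that $\cL u=g+\mu$.
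\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $u$ solves \eqref{model}, then $\mu=|\nabla u|^q-\Delta_pu$ belongs to $L^1(\Omega)+W^{-1,s}(\Omega)$. So $\mu$ is diffuse by Lemma~\ref{diffuse}(a). The remaining assertions are Theorem~\ref{th2} with $v_0=0$ and $g=0$.
\end{proof}

\section{Proof of Proposition \ref{solver}}\label{s4}

We replace $w(x)$ by $\rho^{-\alpha}w(\rho x)$, and likewise for $v$ and $\psi$. We replace $\sigma$ by the measure $B\mapsto\rho^{r-N}\sigma(\rho B)$, likewise for $F$, and $\Omega$ by $\rho^{-1}\Omega$. Since $(1-\alpha)q=r$ and $\alpha(p-1)=p-r$, this reduces Proposition~\ref{solver} to the case $\rho=1$.

\begin{lemma}\label{iter}
Let $\sigma$ be tame with $[\sigma]_4\le\theta$. Set $a:=\theta^{r-1}$ and $V:=\bI^1\sigma+a$. Then
\begin{equation}\label{Vest}
\bI^1(V^s)\le C\theta\,V,\qquad\fint_{B_t(x)}V^s\,dy\le C\,a^st^{-r}\quad\text{for }x\in\R^N,\ 0<t\le1.
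\end{equation}
Moreover, $t^r\fint_{B_t(x)}V^s\,dy\to0$ as $t\to0$, uniformly in $x$.
\end{lemma}

\begin{proof}
Fix $x$ and write $m(t)=m_\sigma(x,t)$. By \eqref{growth}, $m(t)\le Ca\,t^{1-r}$ for $t\le2$. Note that $a^{s-1}=\theta$. For $t\le1$ and $y\in B_t(x)$, we have
$$\bI^1\sigma(y)\le\bI^t\big(\sigma|_{B_{2t}(x)}\big)(y)+C\int_{2t}^2m(\tau)\,\frac{d\tau}\tau.$$
Wolff's inequality (Lemma~\ref{wolff}(a)), applied to $\sigma|_{B_{2t}(x)}$, gives
\begin{equation}\label{avg}
\fint_{B_t(x)}V^s\,dy\le C\theta\,\frac{m(2t)}t+C\Big(\int_{2t}^2m(\tau)\,\frac{d\tau}\tau\Big)^s+Ca^s.
\end{equation}
Since $(r-1)s=r$, the second estimate in \eqref{Vest} follows. As $\sigma$ is tame, \eqref{growth} shows that $t^{r-1}m(t)\to0$ uniformly in $x$. So \eqref{avg} also yields the last assertion.

Next we integrate \eqref{avg} over $t\in(0,1)$ and use Hardy's inequality
$$\int_0^\infty\Big(\int_t^\infty f(\tau)\,\frac{d\tau}\tau\Big)^sdt\le s^s\int_0^\infty f(\tau)^s\,d\tau,\qquad f\ge0.$$
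We obtain
$$\bI^1(V^s)(x)=C\int_0^1\fint_{B_t(x)}V^s\,dy\,dt\le C\theta\,\bI^2\sigma(x)+C\int_0^2m(\tau)^s\,d\tau+C\theta a.$$
Since $m(\tau)^{s-1}\le C\theta/\tau$, the middle term is at most $C\theta\,\bI^2\sigma(x)$. Finally, $\bI^2\sigma\le\bI^1\sigma+Ca$.
\end{proof}

For $\psi\in C_c(\R^N)$ and $G\in W^{-1,p'}(\R^N)$, the equation
\begin{equation}\label{mono}
-\Delta_pw+J(w-\psi)=G
\end{equation}
has a unique solution $w\in W^{1,p}(\R^N)$. It minimizes $\frac1p\int(|\nabla w|^p+|w-\psi|^p)\,dx-\langle G,w\rangle$. By uniform convexity, $w$ depends continuously on $G$.

\begin{lemma}\label{penest}
Let $b>0$ and $\psi\in C_c(\R^N)$, with $|\psi(x)-\psi(y)|\le b$ for $|x-y|\le1$. Let $G$ be a finite signed measure with compact support such that
\begin{equation}\label{Ghyp}
\fint_{B_t(x)}(\bI^1|G|)^s\,dy\le b^q\,t^{-r}\quad\text{for }x\in\R^N,\ 0<t\le1.
\end{equation}
Then $G\in W^{-1,p'}(\R^N)$, and the solution of \eqref{mono} satisfies
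$$\|w-\psi\|_{L^\infty(\R^N)}\le Cb,\qquad|\nabla w|^{p-1}\le C\big(\bI^1|G|+b^{p-1}\big)\quad\text{a.e. in }\R^N.$$
\end{lemma}

\begin{proof}
The function $\bI^1|G|$ has compact support and belongs to $L^s$. As $s>p'$, Lemma~\ref{wolff}(c) gives $G\in W^{-1,p'}(\R^N)$. By homogeneity we may assume that $b=1$.

We may also assume that $G$ is bounded. Indeed, if $\varrho_k$ are mollifiers, then $\varrho_k*G\to G$ in $W^{-1,p'}(\R^N)$ and $\bI^1|\varrho_k*G|\le\varrho_k*\bI^1|G|$. So \eqref{Ghyp} is preserved, and the conclusions pass to the limit.

For bounded $G$, comparison with constants shows that $M:=\|w-\psi\|_{L^\infty}$ is finite, and $w\in C^1(\R^N)$ by \cite{T}. For $y\in B_{1/4}(x)$ we have $|G|(B_{1/4}(x))\le C\,\bI^1|G|(y)$. Hence \eqref{Ghyp} implies that $|G|(B_1(x))\le C$ for all $x$.

Fix $x_0$ and let $\eta(x)=e^{-\delta|x-x_0|}$. We test \eqref{mono} with $(w-\psi(x_0))\,\eta^p$. We use that $|\nabla\eta|=\delta\eta$, that $|\psi(x)-\psi(x_0)|\le1+|x-x_0|$, and that
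$$J(w-\psi)\,(w-\psi(x_0))\ge|w-\psi|^p-|w-\psi|^{p-1}\,|\psi-\psi(x_0)|.$$
If $\delta=\delta(p)$ is small, Young's inequality gives
\begin{align*}
\int(|\nabla w|^p+|w-\psi|^p)\,\eta^p\,dx&\le C\int(1+|x-x_0|)^p\eta^p\,dx\\
&\quad+C\int|G|\,(M+1+|x-x_0|)\,\eta^p\,dx.
\end{align*}
Consequently,
\begin{equation}\label{energy}
\int_{B_1(x_0)}(|\nabla w|^p+|w-\psi|^p)\,dx\le C(1+M)\quad\text{for every }x_0\in\R^N.
\end{equation}
We apply Lemma~\ref{gradpot} with right-hand side $G-J(w-\psi)$. Together with \eqref{energy}, it yields
\begin{equation}\label{gradM}
|\nabla w|^{p-1}\le C\,\bI^1|G|+C(1+M)^{p-1}.
\end{equation}
By \eqref{Ghyp}, it follows that $\fint_{B_t(x_0)}|\nabla w|\,dx\le Ct^{\alpha-1}+C(1+M)$ for $t\le1$. We insert this into Morrey's estimate \eqref{morrey} and use \eqref{energy} once more:
\begin{align*}
|w(x_0)-\psi(x_0)|&\le\Big|w(x_0)-\fint_{B_t(x_0)}w\,dx\Big|+\fint_{B_t(x_0)}|w-\psi|\,dx+1\\
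&\le C+Ct\,(1+M)+Ct^{-N/p}(1+M)^{1/p}.
\end{align*}
We take the supremum over $x_0$ and fix $t$ with $Ct\le1/2$. This gives $M\le C$, and \eqref{gradM} completes the proof.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{solver} completed.}
Let $\rho=1$, and let $a$ and $V$ be as in Lemma~\ref{iter}. The constants $\Lambda\ge1$ and $\theta$ are chosen below, and $b_0:=a^{1/(p-1)}$. We set
$$\mathcal K:=\{h\in L^1(\R^N):\ 0\le h\le\Lambda V^s\chi_\Omega\}.$$
By \eqref{Vest}, the function $\bI^1(V^s\chi_\Omega)$ has compact support and lies in $L^s$, hence in $L^{p'}$. By Lemma~\ref{wolff}(c) and dominated convergence, $h\chi_{\{V>k\}}\to0$ in $W^{-1,p'}(\R^N)$ as $k\to\infty$, uniformly for $h\in\mathcal K$. Bounded subsets of $L^\infty(\Omega)$ are precompact in $W^{-1,p'}(\R^N)$. So the closed convex set $\mathcal K$ is compact in $W^{-1,p'}(\R^N)$. We also have $F\in W^{-1,p'}(\R^N)$, since $\bI^1|F|\le V$.

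For $h\in\mathcal K$, let $w_h$ solve \eqref{mono} with $G=F-h$, and set
$$S(h):=\min\{H_v(w_h),\ \Lambda V^s\}\in\mathcal K.$$
Suppose that $h_k\to h$ in $\mathcal K$. Then $w_{h_k}\to w_h$ and $\max\{w_{h_k},v\}\to\max\{w_h,v\}$ in $W^{1,p}(\R^N)$. By dominated convergence, $S(h_k)\to S(h)$ in $L^1$. By the compactness of $\mathcal K$, the convergence also holds in $W^{-1,p'}(\R^N)$. Schauder's theorem gives a fixed point $h=S(h)$. Let $w:=w_h$.

We show that the truncation at $\Lambda V^s$ is inactive. By \eqref{Vest},
$$\bI^1|F-h|\le V+C_1\Lambda\theta\,V\le2V,\qquad\text{provided that }\ \theta\le\frac1{C_1\Lambda}.$$
By \eqref{Vest} again, Lemma~\ref{penest} applies with $b=C_2\,a^{1/(p-1)}$, where $C_2\ge1$. It gives
$$\|w-\psi\|_{L^\infty}\le Cb,\qquad|\nabla w|^{p-1}\le C_3V.$$
The constants $C_1,C_2$ and $C_3\ge1$ do not depend on $\Lambda$ or $\theta$. We now choose $\Lambda:=C_3^s$ and $\theta:=1/(C_1\Lambda)$. Then $H_v(w)\le|\nabla w|^q\le\Lambda V^s$. Hence $h=H_v(w)$, and $w$ solves \eqref{pen}.

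Finally, by Lemma~\ref{iter}, the quantity $t^{1-\alpha}\fint_{B_t(x)}|\nabla w|\,dy$ is at most $C$ for $t\le1$, and it tends to $0$ uniformly as $t\to0$. Morrey's estimate gives the H\"older bound in \eqref{west} and shows that $w\in c^\alpha$. \qed

\section{Proof of Proposition \ref{gain}}\label{s5}

\subsection{The sinks}

Let $\nu\ne0$ be tame and $\kappa>0$. We divide $\R^N$ into half-open cubes $Q$ of side $\ell$ and centre $x_Q$, and we keep the finitely many cubes with $\nu(Q)>0$. We define $t_Q$ and the bounded function $\omega_\ell$ by
\begin{equation}\label{sinks}
\nu(Q)=\kappa\,t_Q^{N-r},\qquad\omega_\ell:=\sum_Q\frac{\nu(Q)}{|B_{t_Q}|}\,\chi_{B_{t_Q}(x_Q)}.
\end{equation}

\begin{lemma}\label{sinklem}
As $\ell\to0$, we have $\max_Qt_Q/\ell\to0$ and $\omega_\ell\rightharpoonup\nu$ weakly as measures. Moreover, for all small $\ell$ and every $\rho>0$,
$$[\omega_\ell]_\rho\le C\kappa^{s-1}+C[\nu]_{L\rho},\qquad\text{where }L:=1+4\sqrt N.$$
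\end{lemma}

\begin{proof}
By \eqref{growth}, $\max_Q\nu(Q)=o(\ell^{N-r})$. This gives the first claim. Let $\ell$ be so small that $t_Q\le\ell/8$ for all $Q$. Then $\omega_\ell$ and $\nu$ give the same mass to each cube, which proves the weak convergence.

Fix $x$. For $t\ge\ell/4$, we have $\omega_\ell(B_t(x))\le\nu(B_{Lt}(x))$. These radii contribute at most $C[\nu]_{L\rho}$ to $\bW^\rho\omega_\ell(x)$. The ball $B_{\ell/4}(x)$ meets at most one of the balls $B_{t_Q}(x_Q)$. For that $Q$ and $t<\ell/4$, we have $\omega_\ell(B_t(x))\le\nu(Q)\min\{1,(t/t_Q)^N\}$. Since $r<N$ means that $(N-1)(s-1)>1$, the radii $t<\ell/4$ contribute at most
$$C\,\nu(Q)^{s-1}\,t_Q^{1-(N-1)(s-1)}=C\big(\nu(Q)\,t_Q^{r-N}\big)^{s-1}=C\kappa^{s-1}.\qedhere$$
\end{proof}

\subsection{Construction of the new subsolutions}

Let $v\in\cT$ and $\mathfrak d:=E_*-E(v)$. If $\mathfrak d=0$, we take $\tilde v=v$. So we assume that $\mathfrak d>0$.

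By Lemma~\ref{diffuse}(b), we can enlarge the set $K$ in \eqref{sub} so that $\mu':=\mu|_K$ is still tame and $\mu(\Omega\setminus K)\le\mathfrak d/2$. By Lemma~\ref{mass}, the measure
$$\nu_0:=g+\mu'-\cL v\ge0$$
has mass between $\mathfrak d/2$ and $\mathfrak d$ on $\Omega$. It is diffuse by Lemma~\ref{diffuse}(a). Using Lemma~\ref{diffuse}(b) again, we find a tame measure $\nu$ with compact support in $\Omega$ such that
\begin{equation}\label{nu}
2\nu\le\nu_0,\qquad\nu(\Omega)\ge\mathfrak d/8.
\end{equation}

We fix three smooth cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\varphi\in C_c^\infty(\Omega)$, equal to $1$ on $\supp\nu$;
\item $\eta\in C_c^\infty(\Omega)$, equal to $1$ on $\supp\varphi$;
\item $\zeta\in C_c^\infty(\R^N)$, equal to $0$ near $\supp\eta$ and to $1$ near $\partial\Omega$.
\end{itemize}
We set $\psi:=v-\zeta$, which belongs to $c^\alpha\cap C_c(\R^N)$.

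Let $\omega_\ell$ be given by \eqref{sinks}. The measure $\sigma_\ell:=|g|+\mu'+\omega_\ell$ is tame. By Lemma~\ref{sinklem}, we can fix $\kappa=\kappa(N,p,q)$ so that $[\sigma_\ell]_{4\rho}\le\theta$ for all small $\rho$ and $\ell$. Since $\psi\in c^\alpha$, Proposition~\ref{solver} applies for such $\rho$ and $\ell$. It gives a function $w_\ell$, which also depends on $\rho$, satisfying \eqref{west} and
\begin{equation}\label{wl}
-\Delta_pw_\ell+\rho^{-p}J(w_\ell-\psi)+H_v(w_\ell)=g+\mu'-\omega_\ell.
\end{equation}
We take $\rho$ so small that $\|w_\ell-\psi\|_{L^\infty}<1$. Then $w_\ell<v$ wherever $\zeta=1$. We define
$$v_\ell:=\max\{w_\ell,v\}\ \text{ in }\Omega,\qquad v_\ell:=v\ \text{ outside }\Omega.$$
Thus $v_\ell\in W^{1,q}(\R^N)\cap c^\alpha$, the support of $v_\ell-v$ lies in a fixed compact subset of $\Omega$, and
\begin{equation}\label{close}
0\le v_\ell-v\le C\rho^\alpha,\qquad H_v(w_\ell)\le|\nabla v_\ell|^q\ \text{ in }\Omega.
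\end{equation}

All test functions below are continuous, belong to $W^{1,q}$ and have compact support in $\Omega$. They are admissible by mollification. We write $C_v$ for constants that may depend on the data, on $v$ and on the cut-off functions, but not on $\rho$, $\ell$ or $\delta$.

\medskip
\textsc{Step 1.} \emph{We have $v_\ell\in\cT$. More precisely,}
\begin{equation}\label{newsub}
\cL v_\ell+\chi_{\{w_\ell>v\}}\,\omega_\ell\le g+\mu'\quad\text{in }\mathcal D'(\Omega).
\end{equation}

Let $0\le\phi\in C_c^\infty(\Omega)$ and $Z:=Z_\delta(w_\ell-v)$. We test \eqref{wl} with $\phi(1-Z)$, test $\cL v\le g+\mu'$ with $\phi Z$, and add the results. The terms containing $\nabla Z$ combine into
$$\frac1\delta\int_{\{\delta<w_\ell-v<2\delta\}}\phi\,D(\nabla w_\ell,\nabla v)\,dx\ge0.$$
Where $Z<1$ in $\Omega$, we have $w_\ell>v\ge\psi$. There the penalization is non-negative and $H_v(w_\ell)=|\nabla w_\ell|^q$. Hence
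\begin{multline*}
\int\big[(1-Z)A(\nabla w_\ell)+ZA(\nabla v)\big]\cdot\nabla\phi\,dx\\
+\int\big[(1-Z)(|\nabla w_\ell|^q+\omega_\ell)+Z|\nabla v|^q\big]\phi\,dx\le\int\phi\,d(g+\mu').
\end{multline*}
As $\delta\to0$, we have $Z\to\chi_{\{w_\ell\le v\}}$ pointwise, and \eqref{newsub} follows. In particular, $E(v_\ell)\le E_*$ by Lemma~\ref{mass}.

\medskip
\textsc{Step 2.} \emph{There is a function $e(\rho)$, independent of $\ell$ and tending to $0$ as $\rho\to0$, such that}
\begin{equation}\label{flux}
\int_{\supp\varphi}|A(\nabla w_\ell)-A(\nabla v)|\,dx\le e(\rho).
\end{equation}

Near $\supp\eta$ we have $\psi=v$. So \eqref{wl} and the definition of $\nu_0$ give, in that region,
\begin{equation}\label{diff}
-\operatorname{div}\big(A(\nabla w_\ell)-A(\nabla v)\big)+\rho^{-p}J(w_\ell-v)=\nu_0-\omega_\ell+|\nabla v|^q-H_v(w_\ell).
\end{equation}
By \eqref{close} and Step 1, the total variation of the right-hand side is at most $C_v$. We test \eqref{diff} with $(w_\ell-v)\eta^p$, which is bounded by $C\rho^\alpha$. Dropping the penalization term, we get
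$$\int\eta^pD(\nabla w_\ell,\nabla v)\,dx\le C_v\rho^\alpha\Big(1+\int\eta^{p-1}|\nabla w_\ell|^{p-1}\,dx\Big).$$
By the first inequality in \eqref{vector}, the last integral is at most $C_v+C\int\eta^pD(\nabla w_\ell,\nabla v)\,dx$. For small $\rho$, it follows that $\int\eta^pD(\nabla w_\ell,\nabla v)\,dx\le C_v\rho^\alpha$. The second inequality in \eqref{vector} now gives \eqref{flux}.

\subsection{The concentration measure}

We fix $\rho$ and let $\ell\to0$ along a sequence. By \eqref{west}, a subsequence of $w_\ell$ converges uniformly on $\overline\Omega$ to a continuous function $w$. Then $v_\ell\to\bar v:=\max\{w,v\}$ uniformly in $\Omega$ and weakly in $W^{1,q}(\Omega)$. Passing to a further subsequence, we have
$$|\nabla v_\ell|^q\,dx\rightharpoonup|\nabla\bar v|^q\,dx+\gamma\quad\text{weakly as measures}.$$
Here $\gamma\ge0$ by weak lower semicontinuity. Since $v_\ell=v$ outside a fixed compact subset of $\Omega$, the measure $\gamma$ is supported in that subset, and
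\begin{equation}\label{limE}
\lim_{\ell\to0}E(v_\ell)=E(\bar v)+\gamma(\Omega).
\end{equation}
We bound $\gamma$ from below separately on $\{w\le v\}$ and on $\{w>v\}$, both taken as subsets of $\Omega$.

\medskip
\textsc{Step 3.} \emph{We have}
\begin{equation}\label{contact}
\gamma(\{w\le v\})\ge\nu(\{w\le v\})-C_v\,e(\rho).
\end{equation}

We test \eqref{diff} with $\varphi\,Z_\delta(w_\ell-v)$. Since $Z_\delta$ is non-increasing, the term containing $Z_\delta'$ is non-positive. The term containing $\nabla\varphi$ is at most $C_v\,e(\rho)$ by \eqref{flux}. The penalization contributes at most $\rho^{-p}(2\delta)^{p-1}|\Omega|$. Using \eqref{close}, we arrive at
\begin{align*}
\int\varphi\,Z_\delta(w_\ell-v)\,d(\nu_0-\omega_\ell)&\le\int\varphi\,Z_\delta(w_\ell-v)\,\big(|\nabla v_\ell|^q-|\nabla v|^q\big)\,dx\\
&\quad+C_v\,e(\rho)+\rho^{-p}(2\delta)^{p-1}|\Omega|.
\end{align*}
We first let $\ell\to0$, using that $Z_\delta(w_\ell-v)\to Z_\delta(w-v)$ uniformly. We then let $\delta\to0$. The result is
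$$\int_{\{w\le v\}}\varphi\,d(\nu_0-\nu)\le\int_{\{w\le v\}}\varphi\,\big(|\nabla\bar v|^q-|\nabla v|^q\big)\,dx+\gamma(\{w\le v\})+C_v\,e(\rho).$$
On $\{w\le v\}$ we have $\bar v=v$, hence $\nabla\bar v=\nabla v$ a.e. So the first integral on the right vanishes. By \eqref{nu}, the left-hand side is at least $\nu(\{w\le v\})$. This proves \eqref{contact}.

\medskip
\textsc{Step 4.} \emph{There exists $c_1=c_1(N,p,q)\in(0,1)$ such that}
\begin{equation}\label{free}
\gamma(\{w>v\})\ge c_1\,\nu(\{w>v\}).
\end{equation}

Let $\phi\ge0$ be continuous with compact support in the open set $\{w>v\}$. For small $\ell$, we have $w_\ell>v$ on $\supp\phi$. Consider a cube $Q\subset\supp\phi$ with $\nu(Q)>0$, and let $B_Q:=B_{2t_Q}(x_Q)\subset Q$. We test \eqref{newsub} with a non-negative cut-off function supported in $B_Q$ and equal to $1$ on $B_{t_Q}(x_Q)$. This gives
$$\nu(Q)\le(|g|+\mu')(B_Q)+\frac C{t_Q}\int_{B_Q}|\nabla v_\ell|^{p-1}\,dx.$$
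The measure $|g|+\mu'$ is tame. By \eqref{growth} and \eqref{sinks}, we have $(|g|+\mu')(B_Q)\le\nu(Q)/2$ for all these cubes once $\ell$ is small. H\"older's inequality then yields
$$\int_{B_Q}|\nabla v_\ell|^q\,dx\ge c\,t_Q^N\big(\nu(Q)\,t_Q^{1-N}\big)^s=c\,\nu(Q)\big(\nu(Q)\,t_Q^{r-N}\big)^{s-1}=c\,\kappa^{s-1}\nu(Q).$$
We set $c_1:=\min\{c\,\kappa^{s-1},1/2\}$ and let $U_\ell$ be the union of these disjoint balls $B_Q$. Then
$$\int_{U_\ell}\phi\,|\nabla v_\ell|^q\,dx\ge c_1\sum_Q\nu(Q)\inf_Q\phi\ \longrightarrow\ c_1\int\phi\,d\nu.$$
By Lemma~\ref{sinklem}, $|U_\ell|\to0$. Hence $\chi_{\Omega\setminus U_\ell}\nabla v_\ell\rightharpoonup\nabla\bar v$ in $L^q(\Omega)$, and
$$\liminf_{\ell\to0}\int_{\Omega\setminus U_\ell}\phi\,|\nabla v_\ell|^q\,dx\ge\int_\Omega\phi\,|\nabla\bar v|^q\,dx.$$
Adding the last two estimates, we find that $\int\phi\,d\gamma\ge c_1\int\phi\,d\nu$. This proves \eqref{free}.

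\medskip
\noindent\textbf{Proof of Proposition~\ref{gain} completed.}
From \eqref{limE}, \eqref{contact}, \eqref{free} and \eqref{nu}, we get
$$\lim_{\ell\to0}E(v_\ell)\ge E(\bar v)+\frac{c_1}8\,\mathfrak d-C_v\,e(\rho).$$
The function $\bar v$ depends on $\rho$. It satisfies $E(\bar v)\le E_*$ and, by \eqref{close}, it converges uniformly to $v$ as $\rho\to0$. Therefore $\liminf_{\rho\to0}E(\bar v)\ge E(v)$. Choosing first $\rho$ and then $\ell$ small enough, we obtain
$$v\le v_\ell\le v+\varepsilon,\qquad E(v_\ell)\ge E(v)+\frac{c_1}{16}\,\mathfrak d.$$
The proposition holds with $\tilde v=v_\ell$ and $c_0=c_1/16$. \qed

\appendix
\section{}

We use the following gradient potential estimate. It is due to Kuusi and Mingione \cite{KM} for $p\ge2$, to Duzaar and Mingione \cite{DuM} for $2-1/N<p<2$, to Dong and Zhu \cite{DZ} for $\frac{3N-2}{2N-1}<p<2$, and to Nguyen and Phuc \cite{NP2} for $1<p<3/2$. These papers use a lower power of $|\nabla w|$ in the last term. The form below follows by H\"older's inequality.

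\begin{lemma}\label{gradpot}
Let $w\in C^1(\R^N)$ solve $-\Delta_pw=G$, where $G$ is bounded. Then, for every $x\in\R^N$,
$$|\nabla w(x)|^{p-1}\le C\,\bI^1|G|(x)+C\Big(\fint_{B_1(x)}|\nabla w|^p\,dy\Big)^{(p-1)/p}.$$
\end{lemma}

\begin{lemma}\label{wolff}
Let $\sigma$ be a finite non-negative measure on $\R^N$.
\begin{itemize}
\item[(a)] For every $\rho>0$, we have $\int(\bI^\rho\sigma)^s\,dx\le C\int\bW^\rho\sigma\,d\sigma$.
\item[(b)] The set $\{\bW^1\sigma=\infty\}$ has zero $W^{1,r}$-capacity.
\item[(c)] $\|\sigma\|_{W^{-1,p'}(\R^N)}\le C\big(\|\bI^1\sigma\|_{L^{p'}(\R^N)}+\sigma(\R^N)\big)$.
\end{itemize}
\end{lemma}

Since $\bW^1$ is the Wolff potential associated with $W^{1,r}$, part (a) is Wolff's inequality \cite[Theorem 4.5.2]{AH} after scaling. Part (b) follows from the weak type estimate \cite[Proposition 6.3.12]{AH}. Part (c) holds because the Bessel kernel of order one is bounded by $C\big((|x|^{1-N}-1)^++e^{-|x|/2}\big)$.

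\begin{lemma}\label{diffuse}
Let $\sigma$ be a finite measure on $\Omega$.
\begin{itemize}
\item[(a)] The measure $\sigma$ is diffuse if and only if $\sigma\in L^1(\Omega)+W^{-1,s}(\Omega)$.
\item[(b)] If $\sigma\ge0$ is diffuse and $\varepsilon>0$, then there is a compact set $K\subset\Omega$ such that $\sigma|_K$ is tame and $\sigma(\Omega\setminus K)<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem 2.1]{BGO1}. For (b), Lemma~\ref{wolff}(b) shows that $\bW^\rho\sigma\to0$ $\sigma$-a.e.\ as $\rho\to0$. By Egorov's theorem, the convergence is uniform on a compact set $K\subset\Omega$ with $\sigma(\Omega\setminus K)<\varepsilon$. Given $x\in\R^N$, let $x'$ be a nearest point of $K$. Then $\sigma(K\cap B_t(x))\le\sigma(B_{2t}(x'))$ for all $t>0$. Hence $[\sigma|_K]_\rho\le C\sup_K\bW^{2\rho}\sigma\to0$.
\end{proof}

We also use Morrey's estimate: if $x$ is a Lebesgue point of $w\in W^{1,1}_{\rm loc}(\R^N)$, then
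\begin{equation}\label{morrey}
\Big|w(x)-\fint_{B_t(x)}w\,dy\Big|\le C\int_0^t\fint_{B_\tau(x)}|\nabla w|\,dy\,d\tau.
\end{equation}

Finally, for every $\delta>0$ there is $C_\delta>0$ such that, for all $\xi,\xi'\in\R^N$,
\begin{equation}\label{vector}
|\xi|^p\le C\big(D(\xi,\xi')+|\xi'|^p\big),\qquad|A(\xi)-A(\xi')|\le\delta\,(1+|\xi'|^{p-1})+C_\delta\,D(\xi,\xi').
\end{equation}
The first inequality follows from Young's inequality. For the second, suppose that $|A(\xi)-A(\xi')|>\delta(1+|\xi'|^{p-1})$. By the continuity and homogeneity of $A$, we then have $|\xi-\xi'|\ge c_\delta>0$. It remains to use the standard bound $|A(\xi)-A(\xi')|\,|\xi-\xi'|\le C\,D(\xi,\xi')$.

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BBM} A. Bensoussan, L. Boccardo and F. Murat, On a non linear partial differential equation having natural growth terms and unbounded solution, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 347--364.

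\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, Remarks on some quasilinear equations with gradient terms and measure data, \emph{Contemp. Math.} 595 (2013), 31--53; arXiv:1211.6542.

\bibitem{BG} L. Boccardo and T. Gallou\"et, Strongly nonlinear elliptic equations having natural growth terms and $L^1$ data, \emph{Nonlinear Anal.} 19 (1992), 573--579.

\bibitem{BGO1} L. Boccardo, T. Gallou\"et and L. Orsina, Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 539--551.

\bibitem{BGO2} L. Boccardo, T. Gallou\"et and L. Orsina, Existence and nonexistence of solutions for some nonlinear elliptic equations, \emph{J. Anal. Math.} 73 (1997), 203--223.

\bibitem{BC} B. Brandolini and F. C. C\^irstea, Singular anisotropic elliptic equations with gradient-dependent lower order terms, \emph{NoDEA Nonlinear Differential Equations Appl.} 30 (2023).

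\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4511--4536.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol. II, Pitman, 1982, 98--138.

\bibitem{CG} M. Cirant and A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1521--1534.

\bibitem{CGL} M. Cirant, A. Goffi and T. Leonori, Gradient estimates for quasilinear elliptic Neumann problems with unbounded first-order terms, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}

\bibitem{DaM} B. Dacorogna and P. Marcellini, \emph{Implicit Partial Differential Equations}, Birkh\"auser, Boston, 1999.

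\bibitem{DP} A. Dall'Aglio and A. Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3017--3039.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

\bibitem{DZ} H. Dong and H. Zhu, Gradient estimates for singular $p$-Laplace type equations with measure data, \emph{J. Eur. Math. Soc.} 26 (2024), 3939--3985.

\bibitem{DuM} F. Duzaar and G. Mingione, Gradient estimates via linear and nonlinear potentials, \emph{J. Funct. Anal.} 259 (2010), 2961--2998.

\bibitem{HMV} K. Hansson, V. G. Maz'ya and I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, \emph{Ark. Mat.} 37 (1999), 87--120.

\bibitem{KM} T. Kuusi and G. Mingione, Linear potentials in nonlinear potential theory, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 215--246.

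\bibitem{L1} P.-L. Lions, R\'esolution de probl\`emes elliptiques quasilin\'eaires, \emph{Arch. Ration. Mech. Anal.} 74 (1980), 335--353.

\bibitem{L2} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Anal. Math.} 45 (1985), 234--254.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018), Paper No. 18.

\bibitem{NP1} Q.-H. Nguyen and N. C. Phuc, Quasilinear Riccati-type equations with oscillatory and singular data, \emph{Adv. Nonlinear Stud.} 20 (2020), 373--384.

\bibitem{NP2} Q.-H. Nguyen and N. C. Phuc, A comparison estimate for singular $p$-Laplace equations and its consequences, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No. 49.

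\bibitem{T} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\end{thebibliography}

\end{document}
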